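# Nonlinear signaling in noncooperative LQG control: the Stackelberg value over all measurable policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sayin, Akyol and Başar proved that linear signaling is optimal in the multistage Gaussian signaling game when the receiver does not control the state. They left the controlled case open. We show that linear signaling is not optimal there, even for scalar two-stage problems. We then determine the optimal cost over all measurable policies and $n$ stages. It equals $n\nu+O(\log n)$, where $\nu$ comes from a Riccati equation. Under an explicit algebraic condition, linear signaling is optimal up to a bounded error. Otherwise, which is the generic case, it loses order $n$, and the logarithmic term is sharp for every plant of spectral radius at most one.

## 1. The problem and previous results

We study the control game of [1, Section 6] with time-invariant weights. For $k=1,\dots,n$,
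$$x_{k+1}=Ax_k+Bu_k+w_k,\qquad y_k=\eta_k(x_{1:k})\in\mathbb R^p,\qquad u_k=\gamma_k(y_{1:k}).$$
Here $x_k\in\mathbb R^p$ and $B\ne0$. The vectors $x_1\sim N(0,\Sigma_1)$ and $w_k\sim N(0,W)$ are independent, with $\Sigma_1,W\succ0$. Writing $|z|_M^2=z'Mz$, the costs of the sender and the receiver are
$$J_j=\mathbb E\sum_{k=1}^n\big(|x_{k+1}|^2_{Q_j}+|u_k|^2_{R_j}\big),\qquad Q_j\succeq0,\quad R_j\succ0,\quad j\in\{S,R\}.$$
The sender commits to a Borel *policy* $\eta$. The receiver then chooses a Borel *strategy* $\gamma$ minimizing $J_R$. The sender does not observe the controls.

Let $J_n^*$ be the infimum of the sender's cost over all policies. Let $J_n^{\rm lin}$ be the infimum over *linear* policies, in which $y_k$ is linear in $x_{1:k}$, possibly plus independent centered Gaussian noise.

Our lower bounds allow the sender an independent random seed. Our constructions need none. All bounds hold for every best response, so tie-breaking plays no role.

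**Known results for this game.** For $B=0$ and quadratic estimation costs, linear policies are optimal among all measurable policies. This is due to Tamura [2] for one stage, and it is the main theorem of [1] (Theorem 7) for $n$ stages.

For $B\neq0$, [1, Corollary 13] computes the best memoryless linear policy, and [1, Remark 8] leaves open whether linear policies are optimal, noting that threats may matter. The later control results of Sayin and Başar [3] and Aïd et al. [4] also optimize over linear signals with Gaussian noise. I know of no earlier determination of the unrestricted value, even to leading order.

**Related ideas.** Withholding information is used as a threat by Ball [5], Gan et al. [6] and Bernasconi et al. [7]. In those models the sender observes the receiver's actions, so a deviation can be punished with certainty. Here deviations are hidden by the noise.

We borrow several ideas from contract theory: statistical enforcement over long horizons [8], promised continuation values [9], contracts linear in Gaussian output [10], and the likelihood-ratio form of the incentive constraint [11]. Convergence rates for promised-value mechanisms in allocation problems are studied in [12].

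## 2. Results

We may assume that $B$ is injective. Indeed, removing from $u_k$ its $R_R$-orthogonal projection on $\ker B$ lowers $J_R$ and changes no state or message. Best responses therefore take values in the $R_R$-orthogonal complement of $\ker B$, and we restrict the controls to it. Let $B^\dagger$ be a left inverse of $B$.

Call a matrix *stable* if its spectral radius is below one. For a gain $G$ with $A_G=A-BG$ stable, put
$$\Sigma_G=\sum_{i\ge0}A_G^iW(A_G')^i,\qquad c_j(G)=\operatorname{tr}\big((Q_j+G'R_jG)\Sigma_G\big).$$

**Assumption (H).** The pair $(A,B)$ is stabilizable, the pairs $(A,Q_S)$ and $(A,Q_R)$ are detectable, and the receiver's stationary LQR gain $K$ is nonzero.

If $A$ is nonsingular, as in [1], then $K=0$ only in the trivial case where $Q_RA^iB=0$ for all $i$ and the receiver always plays zero.

Without information, the receiver's long-run cost per stage is
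$$c_\varnothing=\lim_{l\to\infty}\operatorname{tr}(Q_RW_l),\qquad W_l=\sum_{i=0}^{l-1}A^iW(A')^i.$$
This equals $c_R(0)$ if $A$ is stable. Otherwise it is $+\infty$, by detectability. In both cases $c_R(K)<c_\varnothing$.

Let $F_\mu$ be the stationary LQR gain for the weights $(Q_S+\mu Q_R,\ R_S+\mu R_R)$. If $c_R(F_0)\le c_\varnothing$, set $\mu=0$. Otherwise choose $\mu>0$ with $c_R(F_\mu)=c_\varnothing$. This is possible because $F_\mu$ is continuous and tends to $K$ as $\mu\to\infty$. Put $F=F_\mu$. Since $F$ minimizes $c_S+\mu c_R$,
$$\nu:=c_S(F)=\min\{c_S(G):A_G\text{ stable},\ c_R(G)\le c_\varnothing\}.$$
Call the game **aligned** if
$$(K-F)A_F^{\,i}\,\Sigma_FF'=0\qquad\text{for }i=0,\dots,p-1.$$

**Theorem 1.** Under (H), there are $c,C>0$ such that the following hold for all large $n$.

**(a)** If the game is aligned, then $n\nu-C\le J_n^*\le n\nu+C$. The upper bound is achieved by the linear policy $y_k=Fx_k$.

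**(b)** If the game is not aligned, then
$$n\nu-C\le J_n^*\le n\nu+C\log n,\qquad\text{whereas}\qquad J_n^{\rm lin}\ge n\nu+cn.$$
The upper bound is achieved by sending $y_k=x_k$ up to a stopping time $\tau$ and $y_k=0$ afterwards, where $\mathbb E(n-\tau)\le C\log n$.

**(c)** If the game is not aligned and $A$ has spectral radius at most one, then $J_n^*\ge n\nu+c\log n$. Hence $J_n^*=n\nu+\Theta(\log n)$.

In particular, if $A$ is not stable, the sender achieves the same cost per stage as if it controlled the plant itself.

The second theorem concerns a fixed horizon and does not need (H). Let $K_k$ be the receiver's finite-horizon LQR gains (Section 3), and define
$$A_k=A-BK_k,\qquad \Pi_{n+1}=Q_S,\qquad \Pi_k=Q_S+K_k'R_SK_k+A_k'\Pi_{k+1}A_k,$$
$$G_k=B'\Pi_{k+1}A_k-R_SK_k.$$

**Theorem 2.** Fix a linear policy, and let $\hat x^0_j=\mathbb E[x_j\mid y_{1:j}]$ under its best response. Suppose that $k$ is the first stage at which $G_k\hat x_k^0$ is not almost surely zero, that $k<n$, and that $K_{k+1}\ne0$. Then a nonlinear modification of the policy is strictly better for the sender.

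**Corollary 3.**

1. Fix a stabilizable plant with $A$ nonsingular. For Lebesgue-almost all positive definite weights, $J_n^{\rm lin}-J_n^*\ge cn$ for some $c>0$ and all large $n$.
2. For a scalar plant with $A,B\neq0$ and $Q_S/R_S>Q_R/R_R>0$, we have $J_n^*<J_n^{\rm lin}$ for every $n\ge2$.
3. The ratio $\lim_n J_n^{\rm lin}/J_n^*$ is unbounded over scalar games.

We do not identify an exactly optimal policy for fixed $n$. We also do not decide whether the logarithmic term is necessary when the spectral radius exceeds one.

## 3. Preliminaries

In Sections 3–6, the constants $c,C>0$ and $\rho\in(0,1)$ depend only on the model matrices and may change from line to line. We write $\|\cdot\|_q$ for the $L^q$ norm.

Let $\mathcal F_k$ be generated by the seed and $x_{1:k}$, and let $\mathcal Y_k$ be generated by $y_{1:k}$. Put $\hat x_k=\mathbb E[x_k\mid\mathcal Y_k]$ and $\tilde x_k=x_k-\hat x_k$. Only square-integrable controls need be considered, since otherwise $J_R=\infty$.

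### 3.1 Best responses exist

Fix any policy, and let $\mathbb E^0$ denote expectation under zero controls. Put
$$\Lambda_k=\prod_{j<k}\exp\Big((Bu_j)'W^{-1}(x_{j+1}-Ax_j)-\tfrac12|Bu_j|^2_{W^{-1}}\Big),$$
$$q(x,u)=|Ax+Bu|^2_{Q_R}+\operatorname{tr}(Q_RW)+|u|_{R_R}^2.$$
Then $J_R=\sum_k\mathbb E^0[\Lambda_kq(x_k,u_k)]$. Using regular conditional laws, define $\Phi_{n+1}=0$ and
$$\Phi_k(y_{1:k},u_{1:k-1})=\inf_{u_k}\mathbb E^0\big[\Lambda_kq(x_k,u_k)+\Phi_{k+1}(y_{1:k+1},u_{1:k})\mid y_{1:k}\big].$$

By backward induction and Fatou's lemma, the minimand is Borel, and it is lower semicontinuous in $u_{1:k}$. It is at least $\mathbb E^0[\Lambda_k\mid y_{1:k}]\,|u_k|^2_{R_R}$, whose coefficient is positive and lower semicontinuous in $u_{1:k-1}$. So the infimum is attained and is lower semicontinuous in $u_{1:k-1}$.

A Borel function that is lower semicontinuous in a Euclidean variable, and attains its infimum in that variable, has a Borel minimizer [13, Corollary 1]. This completes the induction, and the minimizers form a best response.

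### 3.2 Riccati facts and the receiver's regret

For weights $(Q,R)$, set $P_{n+1}=Q$ and
$$\Delta_k=R+B'P_{k+1}B,\quad K_k=\Delta_k^{-1}B'P_{k+1}A,\quad P_k=Q+A'P_{k+1}A-K_k'\Delta_kK_k.$$
By completion of squares, the cost of any adapted control is
$$\operatorname{tr}((P_1-Q)\Sigma_1)+\sum_k\operatorname{tr}(P_{k+1}W)+\sum_k\mathbb E|u_k+K_kx_k|^2_{\Delta_k}.\tag{1}$$
Under stabilizability and detectability, the following facts are standard [14, 15].

- $(P_k,\Delta_k,K_k)=(P,\Delta,K)+O(\rho^{n-k})$, where $P$ is the unique positive semidefinite fixed point. It depends analytically on the weights.
- $A-BK$ is stable, and products of $l$ consecutive matrices $A-BK_k$ have norm at most $C\rho^l$.
- A stabilizing gain $G$ has stationary cost $\operatorname{tr}(PW)+\operatorname{tr}((G-K)'\Delta(G-K)\Sigma_G)$.

From now on these symbols refer to the receiver's weights. Put $e_k=u_k+K_kx_k$ and $\hat e_k=u_k+K_k\hat x_k$. Then
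$$x_{k+1}=A_kx_k+Be_k+w_k,\qquad e_k=\hat e_k+K_k\tilde x_k.\tag{2}$$
By (1), the receiver minimizes the *regret*
$$\mathcal R=\sum_k\mathbb E|e_k|^2_{\Delta_k}=\sum_k\mathbb E|\hat e_k|^2_{\Delta_k}+\sum_k\mathbb E|K_k\tilde x_k|^2_{\Delta_k}.\tag{3}$$
Under (H), $J_R=nc_R(K)+O(1)+\mathcal R$.

Under a linear policy the receiver can subtract the effect of past controls from each message ([1, Lemma 12], [3, Section III]). This gives the following fact.

**(L)** Under a linear policy, $\mathcal Y_k$ and $\tilde x_k$ do not depend on the strategy, and $\tilde x_k$ is Gaussian and independent of $\mathcal Y_k$. The best response is characterized by $\hat e_k=0$ for all $k$, and it is linear in the messages.

### 3.3 The basic lower bound

Put
$$v_k=u_k+Fx_k,\qquad V=\sum_k\mathbb E|v_k|^2,\qquad \bar x_1=x_1,\qquad \bar x_{k+1}=A_F\bar x_k+w_k.$$
Stability of $A_F$ gives
$$\operatorname{Cov}\bar x_k=\Sigma_F+O(\rho^k),\quad \sum_{k\le n+1}\mathbb E|x_k-\bar x_k|^2\le CV,\quad \max_{k\le n+1}\mathbb E|x_k|^2\le C(1+V).\tag{4}$$

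Let $\tilde F_k$ be the finite-horizon gains for $J_S+\mu J_R$, and put $\tilde V=\sum_k\mathbb E|u_k+\tilde F_kx_k|^2$. Stability also gives $\max_k\mathbb E|x_k|^2\le C(1+\tilde V)$. Since $\sum_k\|\tilde F_k-F\|^2\le C$, the numbers $1+V$ and $1+\tilde V$ agree up to constant factors. Thus (1) yields
$$cV-C\le J_S+\mu J_R-n\big(\nu+\mu c_R(F)\big)\le CV+C.\tag{5}$$

If $\mu>0$, then $A$ is stable and $c_R(F)=c_R(0)$. A best response does at least as well as $u\equiv0$, so in this case $J_R\le nc_R(F)+C$. Hence, for every policy and every best response,
$$J_S\ge n\nu+cV-C.\tag{6}$$
In particular $J_n^*\ge n\nu-C$.

### 3.4 The receiver's regret under $F$

Let $H\succeq0$ solve $H=(K-F)'\Delta(K-F)+A_F'HA_F$. Put
$$h(x)=x'Hx,\qquad r=\operatorname{tr}(HW)=c_R(F)-c_R(K),$$
$$N=\Delta(K-F)+B'HA_F,\qquad\Gamma=\Delta+B'HB.$$
Expanding both sides shows that, for all $x$ and $v$,
$$|(K-F)x+v|_\Delta^2+\mathbb E\,h(A_Fx+Bv+w_1)-h(x)=r+2v'Nx+|v|_\Gamma^2.\tag{7}$$

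**Lemma 4.** If the game is not aligned, then $r>0$ and $NA_F^i\Sigma_FF'\ne0$ for some $i\ge0$.

*Proof.* Since $K\ne F$, we have $H\ne0$, so $r>0$.

Suppose $N$ vanishes on the $A_F$-invariant space spanned by the columns of all the matrices $A_F^i\Sigma_FF'$. Substituting $A_F=(A-BK)+B(K-F)$ in the equation for $H$ gives
$$H=(K-F)'N+(A-BK)'HA_F.$$
For $x$ in that space, therefore, $Hx=((A-BK)')^lHA_F^lx\to0$ as $l\to\infty$. So $x'Hx=0$, which forces $(K-F)x=0$. The game would then be aligned. ∎

## 4. Linear policies

**The non-aligned case.** Choose $i$ with $(K-F)A_F^i\Sigma_FF'\ne0$. By (L), the best response to any linear policy satisfies $\mathbb E[e_ku_{k-i}']=0$ for $k>i$. By (4) and the convergence of $K_k$,
$$\sum_k\mathbb E\big(|e_k-(K-F)\bar x_k|^2+|u_k+F\bar x_k|^2\big)\le C(1+V).$$
On the other hand,
$$\sum_{k>i}\mathbb E\big[(K-F)\bar x_k\bar x_{k-i}'F'\big]=n(K-F)A_F^i\Sigma_FF'+O(1).$$
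Cauchy–Schwarz now gives $cn\le C\sqrt{n(1+V)}+C(1+V)$. Hence $1+V\ge cn$, and (6) proves the bound on $J_n^{\rm lin}$ in Theorem 1(b).

**The aligned case.** Send $y_k=Fx_k$, padded with zeros. Consider first the strategy $u_k=-Fx_k$, which generates the states $\bar x_k$. We have
$$\operatorname{Cov}\bar x_j=\Sigma_F+A_F^{j-1}(\Sigma_1-\Sigma_F)(A_F')^{j-1}.$$
Alignment holds for all $i\ge0$ by Cayley–Hamilton. So, for $j\le k$,
$$\mathbb E[(K-F)\bar x_ky_j']=(K-F)A_F^{k-1}(I-\Sigma_F\Sigma_1^{-1})\,\mathbb E[x_1y_j'].$$
Thus $(K-F)\big(\bar x_k-A_F^{k-1}(I-\Sigma_F\Sigma_1^{-1})x_1\big)$ is independent of $\mathcal Y_k$. It follows that this strategy has $\|\hat e_k\|_2\le C(\rho^k+\rho^{n-k})$.

By (L), the best response has the same errors $\tilde x_k$ and has $\hat e_k=0$. By (2) and stability, the $L^2$ distances between the states and controls of the two strategies have bounded sum over $k$. The best response therefore satisfies
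$$J_j=nc_j(F)+O(1)\quad(j=S,R),\qquad \sum_k\mathbb E|u_k|^2=n\operatorname{tr}(F\Sigma_FF')+O(1).\tag{8}$$
Together with (6), this proves Theorem 1(a).

## 5. A policy with cost $n\nu+O(\log n)$

Assume that the game is not aligned and that $n$ is large.

The sender discloses the state and keeps an account $Z_k$ of the regret that the receiver has yet to incur. Regret avoided by departing from a target control remains in the account. The account is finally settled by a lottery over withholding information. Small adjustments to the target keep the account within the range that such a lottery can deliver.

### 5.1 The account and the target control

Put $g_k=\sqrt{\min(k,n+1-k)}$ and $\beta=1/\|\Gamma\|$. For an offset $b_0$ chosen below, define the following Borel functions of the states:
$$
\begin{aligned}
U_k&=r(n-k)+h(x_k)-g_k-b_0-Z_k,\\
\alpha_k&=\min\Big\{1,\ \frac{g_k}{(g_k-|U_k|)_+^2}\Big\},\\
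s_k&=-\beta\,\alpha_k\operatorname{sign}(U_k)\frac{Nx_k}{1+|Nx_k|^2},\\
u_k^\star&=-Fx_k+s_k,\qquad \varepsilon_k=(K-F)x_k+s_k,\\
Z_{k+1}&=Z_k-|\varepsilon_k|_\Delta^2-2\varepsilon_k'\Delta B^\dagger(x_{k+1}-Ax_k-Bu_k^\star).
\end{aligned}
$$
Here $\alpha_k=1$ if $|U_k|\ge g_k$, and $Z_1$ is chosen so that $U_1=0$. The quantities $U_k$ and $s_k$ do not depend on $b_0$.

**Lemma 5.** Suppose $u_k=u_k^\star$ for all $k$. Then $\sum_k\mathbb E|s_k|^2\le C\log n$. Moreover, for all $k\le n$ and $L\ge0$,
$$\mathbb P\big(|x_k|^2>L\ \text{ or }\ |U_k|>g_k+L\big)\le Ce^{-cL}.$$

*Proof.* **Step 1: a pathwise inequality.** By (7),
$$U_{k+1}-U_k=\delta_k+m_k-(g_{k+1}-g_k),\qquad\delta_k=2s_k'Nx_k+|s_k|_\Gamma^2.$$
Here $m_k=\zeta_k'w_k+w_k'Hw_k-r$ is a martingale difference, where $\zeta_k$ is $\mathcal F_k$-measurable and $|\zeta_k|\le C(1+|x_k|)$.

Let $f(x)=|Nx|^2/(1+|Nx|^2)$. The choice of $\beta$ gives $|s_k|^2_\Gamma\le\beta\alpha_kf(x_k)$. Hence $|\delta_k|\le3\beta$, and
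$$\operatorname{sign}(U_k)\,\delta_k\le-\beta\alpha_kf(x_k)\qquad\text{if }U_k\neq0.$$
Since $N\ne0$ and $W\succ0$, we have $\kappa:=\inf_z\mathbb Ef(z+w_1)>0$. Put $\tilde m_j=f(x_{j+1})-\mathbb E[f(x_{j+1})\mid\mathcal F_j]$ and
$$\omega(l,k)=\Big|\sum_{j=l}^{k-1}m_j\Big|+\beta\Big|\sum_{j=l}^{k-1}\tilde m_j\Big|+(2+4\beta)\sqrt{k-l}.$$
For $l<k$ we have $|g_k-g_l|\le\sqrt{k-l}$ and
$$\sum_{l<j<k}f(x_j)\ge\kappa(k-l)-1-\Big|\sum_{j=l}^{k-1}\tilde m_j\Big|.$$
Let $\alpha\in(0,1]$. If $U_j>0$ and $\alpha_j\ge\alpha$ for all $l<j<k$, it follows that
$$(U_k-g_k)-(U_l-g_l)\le\omega(l,k)-\beta\kappa\alpha(k-l).\tag{9}$$
The same statement holds for $-U$.

**Step 2: fluctuations.** Define
$$\Xi_k(\alpha)=\max_{1\le l\le k}\big(\omega(l,k)-\tfrac12\beta\kappa\alpha(k-l)\big)\ge0.$$
We claim that
$$\mathbb P(\Xi_k(\alpha)\ge z)\le Ce^{-c\alpha z}\qquad(0<\alpha\le1,\ z\ge0).\tag{10}$$

Since $s_j$ is bounded, $|x_j-\bar x_j|\le C$. The covariance matrix of the Gaussian vector $\bar x_{1:n}$ has bounded operator norm. So for every interval $I$ and all small $\theta\ge0$,
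$$\mathbb E\exp\Big(\theta\sum_{j\in I}|x_j|^2\Big)\le e^{C\theta|I|}.$$
In particular, the asserted tail bound for $x_k$ holds.

For small $|\theta|$ we also have $\mathbb E[e^{\theta m_j}\mid\mathcal F_j]\le e^{C\theta^2(1+|x_j|^2)}$. Cauchy–Schwarz and the associated exponential supermartingale give
$$\mathbb Ee^{\theta\sum_Im_j}\le\Big(\mathbb Ee^{4C\theta^2\sum_I(1+|x_j|^2)}\Big)^{1/2}\le e^{C'\theta^2|I|}.$$
The same bound holds for the bounded differences $\tilde m_j$. By Doob's inequality and $\theta\sqrt T\le1+\theta^2T$, for small $\theta\geq 0$ and all $T\ge1$,
$$\mathbb E\exp\Big(\theta\max_{l:\ 0\le k-l\le T}\omega(l,k)\Big)\le Ce^{C\theta^2T}.$$

Take $T=\lceil\alpha^{-2}\rceil$ and $\theta=c_1\alpha$. Splitting the values of $k-l$ into the ranges $[(i-1)T,iT)$ gives
$$\mathbb Ee^{\theta\Xi_k(\alpha)}\le C\sum_{i\ge1}\exp\big(2Cc_1^2i-\tfrac12\beta\kappa c_1(i-1)\big).$$
This is bounded if $c_1$ is a small enough constant, which proves (10).

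**Step 3: the tail of $U_k$.** If $U_k>g_k$, apply (9) with $\alpha=1$ and with $l$ the last earlier time at which $U_l\le g_l$. Argue in the same way for $-U$. This gives
$$|U_k|\le g_k+\Xi_k(1).\tag{11}$$
With (10), the asserted tail bound for $U_k$ follows.

**Step 4: the size of $\alpha_k$.** Fix $k$ and write $g=g_k$. Let $z_0\le z\le\sqrt g$, where $z_0\ge4$ is a constant with $z_0^3\ge144/(\beta\kappa)$. Put
$$l_0=k-\lfloor g^2/2\rfloor\ge1,\qquad\alpha=z^2/(6g).$$
For $l_0\le j\le k$ we have $g_j\ge g/\sqrt2$.

Suppose $U_k\ge g-g/z$. Let $l$ be the last time in $[l_0,k)$ with $U_l-g_l<-2g/z$, or let $l=l_0$ if there is none. For $l<j<k$ we then have $U_j>0$ and $\alpha_j\ge\alpha$.

If such a time exists, (9) gives $\Xi_k(\alpha)\ge g/z$. If not, (9) and (11) give
$$\Xi_k(\alpha)+\Xi_{l_0}(1)\ge\tfrac12\beta\kappa\alpha\lfloor g^2/2\rfloor-g/z\ge2g/z.$$
In either case, one of $\Xi_k(\alpha)$ and $\Xi_{l_0}(1)$ is at least $g/z$. The same argument applies to $-U$. By (10) and $g/z\ge z$,
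$$\mathbb P(|U_k|\ge g-g/z)\le Ce^{-cz}.$$

The event $\{g\alpha_k\ge z^2\}$ implies $|U_k|\ge g-g/z$, and it is empty for $z>\sqrt g$. Therefore $\mathbb E\alpha_k^2\le C/g_k^2$. Finally, $|s_k|\le\beta\alpha_k$ and $\sum_kg_k^{-2}\le C\log n$. ∎

### 5.2 The policy

Suppose the states are disclosed through stage $l$ and never again. The estimation errors then contribute to (3) the amount
$$D_l=\sum_{k=l+1}^n\operatorname{tr}(K_k'\Delta_kK_kW_{k-l}),\qquad D_n=0.$$
Applying (1) on stages $l,\dots,n$, with $x_l=0$ and $u\equiv0$, gives
$$D_l=\sum_{i=1}^{n-l+1}\big(\operatorname{tr}(Q_RW_i)-c_R(K)\big)+O(1).$$
Now $\operatorname{tr}(Q_RW_i)\to c_\varnothing\ge c_R(F)$, and the convergence is geometric when the limit is finite. Hence
$$D_l\ge r(n-l)-C.\tag{12}$$

Choose large constants $C_1,C_2,C_3$, in this order, and set
$$L=C_1\log n,\qquad b=C_2L,\qquad b_0=b+(\|H\|+2)L,\qquad n_0=\lceil C_3L\rceil.$$
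Let $\sigma$ be the first $k$ at which
$$k=n-n_0,\qquad\text{or}\qquad|x_k|^2>L,\qquad\text{or}\qquad|U_k|>g_k+L.$$
For $k<\sigma$, the definition of $U_k$ gives $Z_k\ge r(n-k)-2g_k-L-b_0$, which is at least $b$ by the choice of $C_3$. The definition of $U_k$ and (12) also bound $Z_k$ from above. Thus
$$b\le Z_k\le r(n-k)-L-b\le D_{k+2}-b\qquad(k<\sigma).\tag{13}$$

Let $\bar Z$ be the point of $[0,D_{\sigma+1}]$ nearest to $Z_\sigma$. Put $\lambda=n^{10}(1+\max_lD_l)$, and let $\xi$ be the first coordinate of $x_{\sigma+1}$. Define
$$\tau=\begin{cases}\sigma+1,&\text{if the fractional part of }\lambda\xi\text{ is less than }\bar Z/D_{\sigma+1},\\ n,&\text{otherwise.}\end{cases}$$
**The policy is $y_k=x_k\mathbf 1\{k\le\tau\}$.** It is deterministic and causal, because $\tau$ is a stopping time of the states.

For $a\in[0,1]$, the function $t\mapsto\mathbf 1\{\operatorname{frac}(\lambda t)<a\}-a$ has a primitive bounded by $1/\lambda$. Given $\mathcal F_\sigma$, the variable $\xi$ is Gaussian with variance $W_{11}$ under every strategy. Integration by parts therefore gives, for every strategy,
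$$|\mathbb ED_\tau-\mathbb E\bar Z|\le Cn^{-10}.\tag{14}$$

### 5.3 Every best response nearly follows the target

Fix any strategy, and put
$$d_k=u_k-u_k^\star,\qquad \mathcal D=\mathbb E\sum_{k<\sigma}|d_k|_\Delta^2,\qquad\mathcal D'=\mathbb E\sum_{k\ge\sigma}|\hat e_k|^2_{\Delta_k}.$$
We have $\mathcal Y_k=\mathcal F_{k\wedge\tau}$. Thus $\tilde x_k=0$ for $k\le\tau$, and $\tilde x_k=\sum_{j=\tau}^{k-1}A^{k-1-j}w_j$ for $k>\tau$. By (3),
$$\mathcal R=\mathbb E\sum_{k<\sigma}|e_k|^2_{\Delta_k}+\mathcal D'+\mathbb ED_\tau.\tag{15}$$

For $k<\sigma$, the numbers $|e_k|^2_{\Delta_k}$ and $|\varepsilon_k+d_k|^2_\Delta$ differ by at most $C\rho^{n_0}(L+|d_k|_\Delta^2)$. Also, by the definition of the account,
$$Z_k-Z_{k+1}=|\varepsilon_k+d_k|_\Delta^2-|d_k|_\Delta^2+2\varepsilon_k'\Delta B^\dagger w_k.$$
Sum over $k<\sigma$ and take expectations. For $C_3$ large,
$$\Big|\mathbb E\sum_{k<\sigma}|e_k|^2_{\Delta_k}-(\mathbb EZ_1-\mathbb EZ_\sigma+\mathcal D)\Big|\le\tfrac14\mathcal D+n^{-10}.\tag{16}$$

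Next we bound $Z_\sigma-\bar Z$. For $k<\sigma$,
$$|Z_{k+1}-Z_k|\le6|\varepsilon_k|_\Delta^2+\tfrac14|d_k|_\Delta^2+|B^\dagger w_k|_\Delta^2,\tag{17}$$
and $6|\varepsilon_k|^2_\Delta\le b/2$ for $C_2$ large. On $\{\sigma>1\}$, using (13) at $k=\sigma-1$ gives
$$|Z_\sigma-\bar Z|\le\sum_{k<\sigma}\Big(\tfrac14|d_k|_\Delta^2+\big(|B^\dagger w_k|^2_\Delta-b/2\big)_+\Big).$$
On $\{\sigma=1\}=\{|x_1|^2>L\}$, we have $|Z_1-\bar Z|\le|Z_1|\le C(n+|x_1|^2)$. For $C_1$ and $C_2$ large, Gaussian tail bounds yield
$$\mathbb E|Z_\sigma-\bar Z|\le\tfrac14\mathcal D+Cn^{-10}.\tag{18}$$

Combining (14), (15), (16) and (18), every strategy satisfies
$$|\mathcal R-\mathbb EZ_1-\mathcal D-\mathcal D'|\le\tfrac12\mathcal D+Cn^{-10}.$$
The receiver can achieve $\mathcal D=\mathcal D'=0$, by playing $u_k^\star$ before $\sigma$ and $-K_k\hat x_k$ from $\sigma$ on. Since $\mathbb EZ_1=nr-O(\log n)$, every best response therefore satisfies
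$$\mathcal D+\mathcal D'\le Cn^{-10},\qquad \mathcal R\ge nr-C\log n.\tag{19}$$

### 5.4 The sender's cost

Fix a best response. Compare the law of the stopped path $(x_{k\wedge\sigma})_{k\le n}$ with its law under $u=u^\star$. By the chain rule, the relative entropy of the former with respect to the latter is
$$\tfrac12\mathbb E\sum_{k<\sigma}|Bd_k|^2_{W^{-1}}\le Cn^{-10}.$$
By Pinsker's inequality, the total variation distance is at most $Cn^{-5}$. For $C_1$ large, Lemma 5 and the boundedness of $s_k$ now give
$$\mathbb P(\sigma<n-n_0)\le Cn^{-5},\qquad\mathbb E\sum_{k<\sigma}|s_k|^2\le C\log n.$$
In particular $\mathbb E(n-\tau)\le\mathbb E(n-\sigma)\le C\log n$. Since $v_k=s_k+d_k$, the stages $k<\sigma$ contribute $O(\log n)$ to $V$.

For the remaining stages, (2) and stability give the pathwise bound
$$\sum_{k\ge\sigma}|v_k|^2\le C\Big(|x_\sigma|^2+\sum_{k\ge\sigma}|w_k|^2+\sum_{k\ge\sigma}|e_k|_{\Delta_k}^2\Big).$$
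Using $\mathbb E\max_k|w_k|^2\le C\log n$, we check that each term has expectation $O(\log n)$.

- If $\sigma>1$, then $|x_\sigma|^2\le C(L+|d_{\sigma-1}|^2+\max_k|w_k|^2)$. The event $\{\sigma=1\}$ contributes $O(1)$.
- The second term has expectation $\operatorname{tr}(W)\,\mathbb E(n-\sigma+1)$.
- The third has expectation $\mathcal D'+\mathbb ED_\tau\le1+\mathbb E|Z_\sigma|$. By (13), (17) and the bound on $\{\sigma=1\}$ above, this is at most $r\,\mathbb E(n-\sigma)+C\log n$.

Hence $V\le C\log n$. By (19), $J_R\ge nc_R(F)-C\log n$. The upper bound in (5) gives $J_S\le n\nu+C\log n$, which completes the proof of Theorem 1(b). ∎

## 6. The logarithmic term is necessary

Assume the hypotheses of Theorem 1(c). Fix any policy and any best response $\gamma$. By (6), it suffices to prove $1+V\ge c\log n$.

**Step 1: polynomial moment bounds.** The powers of $A$ grow at most polynomially. The state $x_k$ differs from the uncontrolled state $x_k^{\rm free}$ by a $\mathcal Y_k$-measurable vector. Hence $\|\tilde x_k\|_4\le2\|x_k^{\rm free}\|_4\le n^C$.

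On any event in $\mathcal Y_k$, the receiver may ignore later messages and play $u_j=-K_jz_j$ for $j\ge k$, where $z_k=\hat x_k$ and $z_{j+1}=A_jz_j$. Then $x_j-z_j$ follows the uncontrolled dynamics started at $\tilde x_k$. Optimality of $\gamma$ therefore implies
$$|\hat e_k|^2_{\Delta_k}\le\mathbb E\Big[\sum_{j\ge k}|e_j|_{\Delta_j}^2\Bigm|\mathcal Y_k\Big]\le n^C\big(1+\mathbb E[|\tilde x_k|^2\mid\mathcal Y_k]\big).$$
By (2), all of $e_k$, $x_k$ and $v_k$ have $L^4$ norm at most $n^C$.

**Step 2: a perturbation.** By Lemma 4, there are an index $i$ and vectors $a_1,a_2$ with
$$\chi:=a_1'NA_F^i\Sigma_FF'a_2\ne0.$$
Put $T_k=n-k+\sqrt n$. Let $\varphi_k=0$ for $k\le i$, and set
$$\varphi_k=\frac{\sin(a_2'u_{k-i})}{T_k}\,a_1\quad(k>i),\qquad M_k=\sum_{j<k}\varphi_j'B'W^{-1}w_j.$$
Through $\gamma$, each $\varphi_k$ is a fixed bounded Borel function of $y_{1:k}$.

Since $\sum_{j<k}T_j^{-2}\le1/T_k$, we have $\mathbb Ee^{\theta M_k}\le e^{C\theta^2/T_k}$ for all real $\theta$ and all $k\le n+1$. Consequently
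$$\|M_k\|_4\le CT_k^{-1/2},\qquad \mathbb E[|M_k|X]\le\mathbb EX+Ce^{-c\sqrt n}\|X\|_2\quad\text{for }X\ge0.\tag{20}$$
The second bound follows by splitting on the event $\{|M_k|\le1\}$.

Under the strategy $\gamma+\theta\varphi$, the law of the seed and the states has density
$$\exp\Big(\theta M_{n+1}-\tfrac12\theta^2\sum_k|B\varphi_k|^2_{W^{-1}}\Big)$$
with respect to its law under $\gamma$. The regret of this strategy is the expectation of the density times $\sum_k|e_k+\theta\varphi_k|^2_{\Delta_k}$, and it is minimal at $\theta=0$. Step 1 justifies differentiating under the expectation. Since $e_k$ is $\mathcal F_k$-measurable and $M$ is a martingale, we obtain
$$\sum_k\mathbb E\big[2\varphi_k'\Delta_ke_k+M_k|e_k|^2_{\Delta_k}\big]=0.\tag{21}$$

**Step 3: rewriting (21).** Replace $(K_k,\Delta_k)$ by $(K,\Delta)$, so that $e_k$ becomes $(K-F)x_k+v_k$. By (4), (20) and Step 1, the error is at most
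$$C\sum_k\rho^{n-k}\,\mathbb E\big[(1+|M_k|)(1+|x_k|^2+|v_k|^2)\big]\le C(1+V).$$
Now apply (7), using $\mathbb EM_k=0$ and the two identities
$$\sum_kM_k\big(h(x_k)-h(x_{k+1})\big)=\sum_k(M_{k+1}-M_k)h(x_{k+1})-M_{n+1}h(x_{n+1}),$$
$$\mathbb E[(M_{k+1}-M_k)h(x_{k+1})\mid\mathcal F_k]=2\varphi_k'B'H(A_Fx_k+Bv_k).$$
By (4) and (20), the boundary term has expectation $O(1+V)$. We obtain $|I_1+I_2|\le C(1+V)$, where
$$I_1=2\sum_k\mathbb E\big[\varphi_k'(Nx_k+\Gamma v_k)\big],\qquad I_2=\sum_k\mathbb E\big[M_k(2v_k'Nx_k+|v_k|^2_\Gamma)\big].$$

**Step 4: estimating the two sums.** In $I_1$, drop $\Gamma v_k$, replace $x_k$ by $\bar x_k$, and replace $u_{k-i}$ by $-F\bar x_{k-i}$. The sine is bounded and Lipschitz, and $\sum_kT_k^{-2}\le C$. So by (4) and Cauchy–Schwarz, the total change is at most $C\sqrt V$.

For centered jointly Gaussian $X,Y$ we have $\mathbb E[X\sin Y]=\operatorname{Cov}(X,Y)e^{-\operatorname{Var}(Y)/2}$. Therefore
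$$\mathbb E\big[a_1'N\bar x_k\,\sin(-a_2'F\bar x_{k-i})\big]=-\chi\,e^{-a_2'F\Sigma_FF'a_2/2}+O(\rho^k).$$
Since $\sum_{k>i}1/T_k=\frac12\log n+O(1)$, this gives
$$|I_1|\ge c\log n-C-C\sqrt V.$$

For $I_2$, Hölder's inequality, (4), (20) and Step 1 give
$$
\begin{aligned}
|I_2|&\le C\sum_k\|M_k\|_4\|\bar x_k\|_4\|v_k\|_2+C\sum_k\mathbb E\big[|M_k|(|v_k|^2+|x_k-\bar x_k|^2)\big]\\
&\le C\sqrt{V\log n}+C(1+V).
\end{aligned}
$$
Thus $c\log n\le C\sqrt{V\log n}+C(1+V)$, which forces $1+V\ge c'\log n$. This proves Theorem 1(c). ∎

## 7. Proof of Theorem 2

In this section constants may depend on $n$ and on the given linear policy $\eta$, but not on the parameter $T$ below.

Put $\Omega_j=R_S+B'\Pi_{j+1}B$ and $\Psi_j=2K_j'G_j+K_j'\Omega_jK_j$. Telescoping $x_j'\Pi_jx_j$ along (2) shows that, for all policies and strategies,
$$
\begin{aligned}
J_S&=\text{const}+\sum_j\mathbb E\big[2e_j'G_jx_j+|e_j|^2_{\Omega_j}\big]\\
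&=\text{const}+\sum_j\mathbb E\big[2\hat e_j'G_j\hat x_j+|\hat e_j|^2_{\Omega_j}+\tilde x_j'\Psi_j\tilde x_j\big].
\end{aligned}\tag{22}
$$
The idea is that a fixed shift of $e_k$ can be induced at a fixed cost, while its benefit grows with $G_k\hat x_k$.

**The modified policy.** Write $\hat x_k^0=z(y_{1:k})$ with $z$ linear. The support of $\hat x_k^0$ is a subspace. Choose $z_*$ in it with $\ell:=G_kz_*\ne0$. For $T>0$ let
$$\mathcal E=\{|z(y_{1:k})-Tz_*|\le1\}.$$
This event has probability $\pi_0>0$ in the original play.

The new policy agrees with $\eta$ before stage $k$, and throughout if $\mathcal E$ fails. On $\mathcal E$, for a threshold $s$ chosen below, it sends:

- at stage $k$, the pair $(y_k,x_k)$;
- at stage $k+1$, a blank symbol if $\ell'B^\dagger(x_{k+1}-A_kx_k)>s$, and $x_{k+1}$ otherwise;
- at every later stage, the state.

These messages are encoded in $\mathbb R^p$ by a Borel injection.

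**The receiver's behavior from stage $k$ on.** Let $X=\ell'B^\dagger w_k$, a nondegenerate Gaussian variable. On $\mathcal E$, a receiver who chooses $e_k=e$ and then continues optimally has remaining regret $|e|^2_{\Delta_k}+\psi(\ell'e)$, where
$$\psi(a)=\min_{\zeta}\mathbb E\big[|K_{k+1}w_k-\zeta|^2_{\Delta_{k+1}}\mathbf 1\{X>s-a\}\big].$$
The function $\psi$ is continuous and nondecreasing, and $\psi(0)\to0$ as $s\to\infty$.

Write $K_{k+1}w_k=\beta_0X+w^\perp$, with $w^\perp$ centered and independent of $X$. The minimizer at $a=0$ is $\zeta_0=\beta_0\,\mathbb E[X\mid X>s]$. Since $K_{k+1}\ne0$,
$$\mathbb E\big[|K_{k+1}w_k-\zeta_0|^2_{\Delta_{k+1}}\mid X=s\big]=\mathbb E|w^\perp|^2_{\Delta_{k+1}}+|\beta_0|^2_{\Delta_{k+1}}\big(\mathbb E[X\mid X>s]-s\big)^2>0.$$
Using $\zeta_0$ as a trial point therefore gives $\psi(-a)\le\psi(0)-ca$ for small $a>0$.

It follows that $m_*:=\min_e\big(|e|_{\Delta_k}^2+\psi(\ell'e)\big)$ is strictly less than $\psi(0)$. Every minimizer thus has $\ell'e<0$. The minimizers form a compact set, so they all satisfy
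$$|e|\le C,\qquad \ell'e\le-\delta<0,\tag{23}$$
with $\delta$ independent of $T$.

Off $\mathcal E$, by (L), the optimal continuation has $\hat e_j=0$ for $j\ge k$, and its remaining regret is a constant $m_0\ge0$.

**The receiver's behavior before stage $k$.** The receiver may try to influence whether $\mathcal E$ occurs. Fix a best response to the new policy, and put
$$\pi=\mathbb P(\mathcal E),\qquad\mathcal D=\sum_{j<k}\mathbb E|\hat e_j|^2_{\Delta_j}.$$
Comparison with the strategy that has $\hat e_j=0$ for $j<k$ gives
$$\mathcal D\le(m_*-m_0)(\pi_0-\pi).\tag{24}$$

Couple the new play and the original play through the same noise. By (L) and (2), their states and linear messages through stage $k$, and their controls before stage $k$, differ by fixed linear functions of $\hat e_1,\dots,\hat e_{k-1}$.

Let $\gamma^0$ be the original linear best response. Let $\hat x_k$ and $\tilde x_k$ refer to the linear messages alone. Then the following are also fixed linear functions of $\hat e_1,\dots,\hat e_{k-1}$:
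$$\hat x_j-\hat x_j^0\quad(j<k),\qquad u_j-\gamma^0_j(y_{1:j})\quad(j<k),\qquad \hat x_k-z(y_{1:k}).\tag{25}$$

The relative entropy of the new law of the seed and $x_{1:k}$, with respect to the original law, is therefore
$$\tfrac12\sum_{j<k}\mathbb E\big|B\big(u_j-\gamma_j^0(y_{1:j})\big)\big|^2_{W^{-1}}\le C_0\mathcal D,$$
where $C_0$ is independent of $s$ and $T$. Relative entropy dominates squared Hellinger distance, so
$$(\sqrt\pi-\sqrt{\pi_0})^2\le C_0\mathcal D.\tag{26}$$

Fix $s$ so large that $C_0\psi(0)\le1/3$. If $m_*\le m_0$, then (24) gives $\mathcal D\le m_0\pi$. If $m_*>m_0$, then (24) and (26) give
$$(\sqrt{\pi_0}-\sqrt\pi)^2\le(\pi_0-\pi)/3.$$
This implies $\pi_0\le4\pi$, and hence $\mathcal D\le3\psi(0)\pi$. In both cases $\mathcal D\le C\pi$, and (26) then gives $\pi\ge c\pi_0$.

**The change in the sender's cost.** We compare the terms of (22) with their original values.

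- Stages $j<k$ change by $O(\mathcal D)=O(\pi)$, by (25) and because $G_j\hat x_j^0=0$.
- Off $\mathcal E$, stages $j\ge k$ contribute $1-\pi$ times their original total, by (L).
- On $\mathcal E$, stages $j>k$ have $\hat e_j=0$. Their errors vanish, except at stage $k+1$, where the mean squared error given $\mathcal E$ is at most $\operatorname{tr}W$. They contribute $O(\pi)$.

It remains to treat stage $k$ on $\mathcal E$. Write
$$x_k-Tz_*=\big(z(y_{1:k})-Tz_*\big)+\big(\hat x_k-z(y_{1:k})\big)+\tilde x_k.$$
By (25) and the independence in (L),
$$\mathbb E\big[\mathbf 1_{\mathcal E}|x_k-Tz_*|\big]\le\pi+C\sqrt{\pi\mathcal D}+C\pi\le C\pi.$$
By (23), this stage contributes at most $(C-2\delta T)\pi$.

The total change in $J_S$ is thus at most $(C-2\delta T)\pi$. For large $T$ this is at most $-c\pi_0<0$, uniformly over best responses. ∎

## 8. Proof of Corollary 3

**Part 1.** With $A$ nonsingular and positive definite weights, (H) holds and $F\ne0$.

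We first show that an aligned game has $\mu=0$. By (L), under $y_k=Fx_k$ the receiver minimizes a convex quadratic functional over a fixed linear space of controls. So the cost of $u\equiv0$ exceeds that of the best response $u$ by at least $\sum_k\mathbb E|u_k|^2_{R_R}$. By (8), this implies $c_\varnothing>c_R(F)$, and hence $\mu=0$.

Every aligned game therefore satisfies
$$(K-F_0)\Sigma_{F_0}F_0'=0.\tag{27}$$
This is a real-analytic equation on the connected open set of positive definite weights.

It does not hold identically. Let $P_S$ and $\Delta_S$ be the sender's stationary Riccati matrices. For small $\epsilon>0$, take
$$R_R=R_S+\epsilon\Delta_S,\qquad Q_R=Q_S-\tfrac{\epsilon}{1+\epsilon}F_0'\Delta_SF_0.$$
Then $P_S$ also solves the receiver's Riccati equation, and $K=F_0/(1+\epsilon)$. This violates (27).

The aligned games thus form a null set, and Theorem 1(b) applies to all the others.

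**Part 2.** Rescale $J_S$ so that $R_S=R_R=R$ and $Q_S>Q_R$. The receiver's $P_k$ satisfies the same recursion as $\Pi_k$, with $Q_R$ in place of $Q_S$. Hence $\Pi_k>P_k>0$. Since $RK_k=BP_{k+1}A_k$ and $K_k\neq0$,
$$G_k=\Big(\frac{\Pi_{k+1}}{P_{k+1}}-1\Big)RK_k\ne0,\qquad\Psi_k>0.$$
By (L) and (22), full disclosure is optimal among linear policies. Under full disclosure, $G_1\hat x_1^0=G_1x_1$ is almost surely nonzero. Theorem 2 applies with $k=1$.

**Part 3.** Take $A=B=W=Q_S=R_S=R_R=1$ and $Q_R=\epsilon\in(0,1)$. Then $c_\varnothing=\infty$, so Theorem 1 gives
$$J_n^*/n\to\nu=(1+\sqrt5)/2.$$
By the proof of Part 2, full disclosure is the best linear policy. Hence
$$J_n^{\rm lin}/n\to c_S(K)=\frac{1+K^2}{2K-K^2},\qquad K=\frac{P}{1+P},\qquad P^2=\epsilon(1+P).$$
This limit tends to infinity as $\epsilon\to0$. ∎
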